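\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lemm}[theor]{Lemma}
\newtheorem{kor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theor]{Definition}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\NExt}{NExt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\Sf}{\mathbf{S4}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title[Rigidity of lattices of logics]{Rigidity of the lattices of superintuitionistic logics and of normal extensions of S4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lattice of superintuitionistic logics, or equivalently the lattice of varieties of Heyting algebras, has no automorphism other than the identity. The same holds for the lattice of normal extensions of $\Sf$. For the latter, Kracht proved in 1999 that automorphisms fix the logics with the finite model property, leaving the remaining logics open. Our proof attaches labels of different sizes to a general frame, much as Kunos labels the vertices of a finite digraph, and uses them to quantify over the admissible sets of the frame.
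\end{abstract}

\maketitle

\section{Introduction}

Je\v{z}ek and McKenzie \cite{JM} showed that a finite ordered set can be recognized, up to duality, from its position in the substructure ordering. Kunos \cite{Ku1,Ku2} did the same for finite digraphs under embeddability. In \cite{Ku2}, following the approach of \cite{JM}, he attaches to each vertex a large circle whose length serves as a label. The labels let the bare ordering read the inside of a digraph, and even quantify over its subsets. We carry this idea over to two uncountable orderings, whose elements are not determined by finite structures.

Let $\Ext\Int$ be the lattice of superintuitionistic logics, that is, of the extensions of intuitionistic propositional logic closed under substitution and modus ponens. For a normal modal logic $\Lambda$, let $\NExt\Lambda$ be the lattice of its normal extensions. A lattice is \emph{rigid} if the identity is its only automorphism. For a lattice of logics, rigidity means that each logic is determined by its position.

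The automorphism groups of such lattices were studied by Kracht \cite{Kr1,Kr2}. Rigidity is not automatic: he found that $\NExt\mathbf{S4.3}$ has exactly two automorphisms and that $\NExt\mathbf{K.alt}_1$ has continuum many. His result closest to ours is the following.

\begin{theor}[Kracht \cite{Kr1}]\label{kracht}
Every automorphism of $\NExt\Sf$ fixes each logic with the finite model property.
\end{theor}

This does not decide whether $\NExt\Sf$ is rigid. Logics without the finite model property exist already in $\Ext\Int$ \cite{Ja}, and continuum many logics can have the same finite frames \cite{BBM}. An automorphism might permute them. As far as we know, the rigidity of both $\NExt\Sf$ and $\Ext\Int$ has remained open. We prove that both are rigid.

Here is the plan. Given a possibly infinite frame validating a formula $\alpha$, we add new points that stand for its points and for tuples of its admissible sets. The role of a new point is recorded by a label, namely the number of maximal clusters it sees. The validity of $\alpha$ now splits into two statements: every valuation is represented, and every represented valuation makes $\alpha$ true. Each statement on its own survives finite approximation. So the join of two logics with the finite model property forces $\alpha$ on the original frame. We then remove the added points in several steps.

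Section \ref{statement} states the theorem, Section \ref{prelim} collects known facts, and Section \ref{proof} contains the proof. The symbols are listed in Section \ref{table}.

\section{Statement of the main theorem and some of its consequences}\label{statement}

Recall that $\Grz=\Sf\oplus\Box(\Box(p\to\Box p)\to p)\to p$. By the Blok--Esakia theorem (see \cite{Bl,CZ}), $\Ext\Int$ is isomorphic to $\NExt\Grz$.

\begin{theor}\label{main}
The lattices $\Ext\Int$, $\NExt\Grz$ and $\NExt\Sf$ are rigid.
\end{theor}

\begin{kor}
The lattice of varieties of Heyting algebras and the lattice of varieties of interior algebras are rigid.
\end{kor}

\begin{proof}
They are dually isomorphic to $\Ext\Int$ and $\NExt\Sf$.
\end{proof}

\begin{kor}
The Blok--Esakia isomorphism is the only lattice isomorphism from $\Ext\Int$ onto $\NExt\Grz$. \qed
\end{kor}

\begin{kor}
The countable lattice of finitely axiomatizable superintuitionistic logics is rigid, and so is that of finitely axiomatizable normal extensions of $\Sf$.
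\end{kor}

\begin{proof}
These logics are the compact elements of an algebraic lattice. Every order automorphism of the compact elements extends to the whole lattice.
\end{proof}

For $\Sf$ our proof uses Theorem \ref{kracht}. An automorphism of $\NExt\Grz$ is not known in advance to extend to $\NExt\Sf$, so we prove the counterpart of Theorem \ref{kracht} for $\Grz$ directly.

\section{Some notation and facts needed from the literature}\label{prelim}

Throughout, $\Lambda$ is $\Sf$ or $\Grz$, and a \emph{logic} is a member of $\NExt\Lambda$. The join of logics is written $\oplus$, and $\Diamond$ abbreviates $\neg\Box\neg$. General references are \cite{CZ,Es}.

\begin{definition}\label{frames}
A \emph{frame} is a nonempty preordered set with a Boolean algebra of \emph{admissible} subsets closed under $\Box X=\{x:x\up\subseteq X\}$, where $x\up=\{y:x\le y\}$. Valuations take admissible values. In a finite frame all subsets are admissible. $\Log\mathcal K$ is the set of formulas valid in the class $\mathcal K$.

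We say that $x$ \emph{sees} the points of $x\up$. A \emph{root} sees all points. A \emph{cone} is a set $x\up$ with the inherited structure. A \emph{p-morphism} is a map $f$ with $f(x\up)=f(x)\up$ under which admissible sets have admissible preimages. An \emph{image} of a frame is the target of a surjective p-morphism.

A \emph{top} is a maximal cluster, and $\tau(x)$ is the number of tops seen by $x$. A \emph{colouring} is a map on a frame with finite range and admissible fibres.
\end{definition}

Cones and images preserve validity, and the one-point frame is an image of every frame. \emph{Descriptive} frames are the duals of nontrivial interior algebras. They include the finite frames and are closed under taking cones. All descriptive frames below are understood to validate $\Lambda$. For $\Lambda=\Grz$, the finite ones are the finite posets. By an \emph{ultraproduct} of descriptive frames we mean the dual of an ultraproduct of their algebras.

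We use the following standard facts.

\begin{enumerate}[(F1)]
\item In a descriptive frame every point sees a top, and finitely many distinct tops lie in pairwise disjoint admissible sets. Consequently, the tops of an image of such a frame are the images of its tops.
\item Every logic is the logic of its rooted descriptive frames with finitely many tops. (Take the cones of the duals of its finitely generated free algebras. There a top is determined by the truth assignments to the generators that occur in it.)
\item If a rooted frame validates $L\cap M$, it validates $L$ or $M$. (Use $\Box\beta\vee\Box\gamma$, where $\beta\in L$ and $\gamma\in M$ have no common variable.)
\item A descriptive frame is rooted if and only if its algebra is finitely subdirectly irreducible, if and only if the algebra satisfies $\Box x\vee\Box y=1\Rightarrow(x=1\text{ or }y=1)$. By J\'onsson's lemma \cite{Jo}, the finitely subdirectly irreducible members of the variety generated by a class $\mathcal K$ of interior algebras lie in $\mathbf{HSP}_U(\mathcal K)$.
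\item The completely meet-prime elements of $\NExt\Grz$ are the logics of finite rooted posets. For such posets, $\Log G\subseteq\Log F$ if and only if $F$ is an image of a cone of $G$.
\end{enumerate}

The next lemma is a form of the selective filtration of Fine \cite{Fi} and Zakharyaschev \cite{Za}. We prove the version we need.

\begin{lemm}\label{filt}
Let $d$ be a colouring of a descriptive frame $B$. There are an admissible set $D$, a finite frame $F$ for $\Lambda$, and a surjection $f\colon D\to F$ with admissible fibres such that
\begin{enumerate}[\rm(i)]
\item $f(x\up\cap D)=f(x)\up$ for all $x\in D$;
\item $d$ is constant on the fibres of $f$;
\item every point of $B$ sees a point of $D$ of its own colour.
\end{enumerate}
Moreover, $F$ has at most as many tops as $B$.
\end{lemm}

\begin{proof}
List the sets of the form $d(x\up)$ as $S_1,\dots,S_r$ in order of nondecreasing size, and let $W_i=\{x:d(x\up)=S_i\}$. A point of $W_i$ sees only points of $W_1\cup\dots\cup W_i$. Suppose that $f$ has been defined on $D_{<i}=\bigcup_{j<i}D_j$. For $x\in W_i$ put
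$$t(x)=\bigl(f(x\up\cap D_{<i}),\ d(x\up\cap W_i)\bigr).$$
Let $D_i$ consist of the $x\in W_i$ for which $t$ is constant on $x\up\cap W_i$, and put $f(x)=(i,t(x),d(x))$ there. The set $D_i$ and these fibres are admissible. The set $D_i$ is upward closed in $W_i$. As $t$ can only shrink along $\le$, every point of $W_i$ sees a point of $D_i$.

Let $D=\bigcup D_i$ and $F=f(D)$. For $x\in D$, the value $f(x)$ determines $f(x\up\cap D)$. So (i) defines a preorder on $F$, and (ii) is clear. A point $x\in W_i$ sees some $y\in D_i$, which sees a point $z$ of colour $d(x)$. Either $z\in D_i$ or $z\in W_j$ with $j<i$. Thus (iii) follows by induction on $i$.

If some $u\in F$ lies in a proper cluster, then making $p$ false exactly on $f^{-1}(u)$ refutes the axiom of $\Grz$ in $B$. So $F$ validates $\Lambda$. Finally, every top $T$ of $B$ meets $D$ by (iii), and every top of $F$ has the form $f(T\cap D)$ by (i) and (F1).
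\end{proof}

\section{Proof of the main theorem (Theorem \ref{main})}\label{proof}

Let $\varphi$ be an automorphism of $\NExt\Lambda$. \emph{Fixed} will mean fixed by $\varphi$. The following construction is used throughout.

\begin{definition}\label{subst}
Let $Q$ be a finite rooted poset with a distinguished maximal point $e$, and let $B$ be a rooted descriptive frame. We obtain $Q[B]$ by replacing $e$ with $B$, the points below $e$ now seeing all of $B$. A set is admissible if its trace on $B$ is. The points of $Q\setminus\{e\}$ are called \emph{new}.

For $a\ge0$, the \emph{fork} $V_a$ consists of a root and the maximal points $e,z_1,\dots,z_a$. Let $Q_0,Q_1,Q_2$ be the chains with $1,2,3$ points, and let $Q_3$ be the four-element Boolean lattice.
\end{definition}

The frame $Q[B]$ is rooted and descriptive. If a p-morphism $f$ of $Q[B]$ onto a descriptive frame $A$ identifies no new point with any other point, then $A\cong Q[f(B)]$.

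We start with finite frames. Up to and including Lemma \ref{finite}, $\Lambda=\Grz$.

\begin{definition}\label{middle}
Let $\mathcal P$ be the set of isomorphism types of finite rooted posets. Put $F\preceq G$ if $F$ is an image of a cone of $G$. If $|F|\ge2$, the \emph{middle} of $F$ is the poset left after deleting the root and the tops. For a finite poset $P$, let $\mathcal S_P$ be the set of members of $\mathcal P$ with middle isomorphic to $P$.
\end{definition}

By (F5), $\varphi$ induces an automorphism of $(\mathcal P,\preceq)$, also written $\varphi$. A p-morphism sends maximal points to maximal points. Counting therefore gives the following.

\begin{itemize}
\item[$(*)$] If $F\preceq G$ have the same positive number of nonmaximal points, then $F$ is obtained from $G$ by merging tops.
\end{itemize}

\begin{lemm}\label{invariants}
The map $\varphi$ preserves the number of points and the number of tops, and it permutes the sets $\mathcal S_P$.
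\end{lemm}

\begin{proof}
If $|F|\ge2$, then $F$ has an image with one point fewer: collapse a two-element upset. Since $F\prec G$ implies $|F|<|G|$, the number $|F|$ is the largest size of a chain in $\mathcal P$ ending at $F$. So it is preserved.

The three-element members of $\mathcal P$ are $V_1$ and $Q_2$. We have $V_1\preceq F$ exactly when $F$ has at least two tops, and $Q_2\preceq F$ exactly when $F$ contains a three-element chain. Of the five four-element members, three lie above $V_1$ and four lie above $Q_2$. Hence $V_1$ is fixed, and having a single top is preserved.

Let $\bar F$ be obtained by merging all tops of $F$. It is the greatest element below $F$ with a single top, so $\varphi(\bar F)=\overline{\varphi(F)}$. Now $F$ has $|F|-|\bar F|+1$ tops, and $F,G$ have isomorphic middles exactly when $\bar F=\bar G$.
\end{proof}

\begin{lemm}\label{slice}
Let $P$ be a finite poset with $|P|\ge2$, with no nontrivial automorphism, and with a point $w$ incomparable to all others. Then every member of $\mathcal S_P$ is fixed.
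\end{lemm}

\begin{proof}
First let $P$ be any finite poset, and let $\mathcal D$ be its lattice of downsets. Describe each top of a member of $\mathcal S_P$ by the set of middle points below it. This identifies $\mathcal S_P$ with the set of $\Aut P$-orbits of nonempty finite multisets over $\mathcal D$ with union $P$. By $(*)$, one passes to a lower cover in $\mathcal S_P$ by replacing two members with their union.

Put $b=|\mathcal D|-1$. As $t\to\infty$, almost all multisets of size $t$ have positive and pairwise distinct multiplicities, hence union $P$ and trivial stabilizer. So the number of members of $\mathcal S_P$ with $t$ tops is asymptotic to $t^b/(b!\,|\Aut P|)$.

Now let $P$ be as in the statement, and let $\varphi(\mathcal S_P)=\mathcal S_{P'}$. The count shows that $\Aut P'$ is trivial too. Thus both sets simply consist of multisets.

\emph{Recovering $P$.} For $X\in\mathcal D$ let $R_X=\{\{P,X^t\}:t\ge0\}$, where the exponent denotes multiplicity. This is an infinite downward closed chain in $\mathcal S_P$. There are no other such chains. Indeed, in any of them some $X$ has unbounded multiplicity, and a multiset with $t+1$ copies of $X$ lies above $\{P,X^t\}$. Hence $\varphi(R_X)=R_{\pi X}$ for a bijection $\pi$ from $\mathcal D$ onto the downsets of $P'$.

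We claim that $Z\in\{X,Y,X\cup Y\}$ if and only if every directed downset of $\mathcal S_P$ containing $R_X\cup R_Y$ contains $R_Z$. For ``if'', take the multisets made of one copy of $P$ and any number of copies of $X$, $Y$ and $X\cup Y$. For ``only if'', let $\mu$ lie above $\{P,X^t\}$ and $\{P,Y^t\}$, where $t=(|P|+1)s$. Then $\mu$ contains $t$ disjoint nonempty groups with union $X$, and we may take each to have at most $|P|$ members. It also contains $t$ disjoint groups with union $Y$. Any $s$ groups of the first kind avoid at least $s$ groups of the second kind. Merging them in pairs gives $s$ copies of $X\cup Y$. As $s$ is arbitrary, the claim follows.

Consequently, $\pi$ preserves comparability and incomparability, and
$$\pi(X\cup Y)=\pi X\cup\pi Y\quad\text{for incomparable }X,Y.$$
The downset $\pi^{-1}(\emptyset)$ is comparable with both $\{w\}$ and $P\setminus\{w\}$, so it is $\emptyset$ or $P$. Since $P$ is the union of these two incomparable sets, $\pi P\ne\emptyset$. Thus $\pi\emptyset=\emptyset$.

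Let $X\neq\emptyset$ be covered by $Y=X\cup\{x\}$ in $\mathcal D$, and let $Z$ be the downset generated by $x$. If $X\not\subseteq Z$, then $X$ and $Z$ are incomparable with union $Y$, so $\pi X\subset\pi Y$. Otherwise $Y=Z$ and $w\notin Y$. Then $\pi X\subset\pi(X\cup\{w\})$, while $Y$ and $X\cup\{w\}$ are incomparable. This excludes $\pi Y\subset\pi X$, so again $\pi X\subset\pi Y$.

Therefore $\pi$ is a lattice isomorphism. By Birkhoff's representation theorem we may take $P'=P$, and then $\pi$ is the identity because $\Aut P$ is trivial. In particular, $\{P\}$ and all $\{P,Z\}$ are fixed.

\emph{The other multisets.} Consider $\{X,Y\}\in\mathcal S_P$ with $X,Y\ne P$. Then $X$ and $Y$ are incomparable. They are the maximal sets $Z$ such that $\{X,Y\}$ and $\{P,Z\}$ have a common upper bound of size $3$. Indeed, $\{X,X,Y\}$ and $\{X,Y,Y\}$ are such bounds. In any such bound each member is contained in $X$ or $Y$, so no member is $P$, and $Z$ must be a member. Hence $\{X,Y\}$ is fixed.

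Finally, a multiset $\mu$ of size at least $3$ is determined by its lower covers. Let $n_Z(\mu)$ count its members contained in $Z$. This number is $0$ exactly when $n_Z$ vanishes on all lower covers of $\mu$. Otherwise it is one more than the minimum of $n_Z$ on them. The numbers $n_Z(\mu)$ determine $\mu$ by M\"obius inversion. Induction on the size completes the proof.
\end{proof}

\begin{lemm}\label{finite}
Every member of $\mathcal P$ is fixed.
\end{lemm}

\begin{proof}
Let $s\ge3$. We show by downward induction on $a=2s+1,\dots,0$ that $V_a[B]$ is fixed whenever $|B|\le s$. If $|B|=1$, this follows from Lemma \ref{invariants}. So let $|B|\ge2$, and let $B$ have $n$ tops.

Suppose $a=2s+1$, and let $o$ be the root of $V_a[B]$. Extend $V_a[B]$ to a poset $G$, in which it is the cone $o\up$, by adding
\begin{itemize}
\item a top $z_0$, and a point $w$ whose only strict successor is $z_0$;
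\item a chain $u_1>\dots>u_s$, where outside the chain $u_i$ sees exactly $z_1,\dots,z_{2i+1}$;
\item for each point $y$ in the middle of $B$, a chain hanging below $y$, these chains having pairwise different sizes greater than $s$;
\item a new root.
\end{itemize}

For a minimal point $x$ of the middle of $G$, consider the middle points that lie above $x$ and above no other minimal point. They form a chain. Its size is $1$ for $w$, $2$ for $o$, and $s$ for $u_s$. In the other cases it is the hanging chain itself. An automorphism of the middle fixes these chains pointwise, and so it also fixes the points they hang from. Thus $G$ is fixed by Lemma \ref{slice}.

It follows that $H=\varphi(V_a[B])$ is an image of a cone of $G$. By Lemma \ref{invariants}, $H$ has $n+a$ tops and at most $s$ nonmaximal points. Only the cones $o\up$ and $G$ have enough tops. A p-morphism of $G$ onto $H$ would identify just two tops, so the image of $u_i$ would see $2i$ or $2i+1$ tops. Together with the root, this would give $s+1$ nonmaximal points. So $H$ is an image of $V_a[B]$, and $H=V_a[B]$ by size.

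Let $a<2s+1$. Then $\varphi(V_a[B])\preceq V_{a+1}[B]$ by induction, and by $(*)$ it arises by merging two tops. If one of them is some $z_i$, the result is $V_a[B]$. Otherwise it has the form $V_{a+1}[B']$ with $|B'|\le s$. This is fixed, so it equals $V_a[B]$ by injectivity of $\varphi$.

Lastly, $\varphi(B)\preceq V_0[B]$. So either $\varphi(B)\preceq B$, and equality holds by size, or $\varphi(B)$ is a fixed poset $V_0[B']$, and equality holds by injectivity.
\end{proof}

From now on $\Lambda$ is again $\Sf$ or $\Grz$. Fixed logics are closed under arbitrary intersections and joins. By Theorem \ref{kracht} and Lemma \ref{finite}, \emph{the logic of every class of finite frames is fixed}. We use nothing else about $\varphi$, so all that follows applies to $\varphi^{-1}$ as well.

\begin{lemm}\label{jonsson}
Let $\mathcal K$ be a class of rooted descriptive frames, and let $A$ be a rooted descriptive frame validating $\Log\{Q[B]:B\in\mathcal K\}$. Then $A$ is an image of a cone of $Q[C]$ for some ultraproduct $C$ of members of $\mathcal K$. The frame $C$ is rooted, and $Q'[C]$ validates $\Log\{Q'[B]:B\in\mathcal K\}$ for every $Q'$. In particular, $C$ validates $\Log\mathcal K$.
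\end{lemm}

\begin{proof}
The Boolean algebra of $Q[B]$ is the product of that of $B$ and the power set of $Q\setminus\{e\}$. The first coordinate of $\Box(X,Y)$ is $\Box X$. The second depends only on $Y$ and on whether $X=B$. Hence $Q[\,\cdot\,]$ commutes with ultraproducts, and the statement follows by dualizing (F4).
\end{proof}

\begin{definition}\label{mini}
Let $c$ be a colouring of a frame $A$. A finite frame $F$ is a \emph{miniature} of $(A,c)$ if it has a colouring $c'$ with the same range as $c$ such that, for each $y\in F$, some $x\in A$ satisfies $c(x)=c'(y)$ and $c(x\up)=c'(y\up)$.
\end{definition}

\begin{lemm}\label{approx}
\begin{enumerate}[\rm(a)]
\item If $(A,c)$ has a miniature in $\mathcal K$ for every $c$, then $A$ validates $\Log\mathcal K$.
\item If $B$ is a rooted descriptive frame with at most $n$ tops, then $Q[B]$ validates the logic of the frames $Q[F]$ with $F$ finite, rooted, and having at most $n$ tops.
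\end{enumerate}
\end{lemm}

\begin{proof}
(a) Let a valuation refute $\beta$ in $A$. Colour each point by the set of subformulas of $\beta$ true at it. In a miniature, make a variable true at $y$ when it belongs to $c'(y)$. By induction, each subformula is true at $y$ exactly when it belongs to $c'(y)$. So $\beta$ is refuted there.

(b) Given $c$, apply Lemma \ref{filt} to $d(x)=(c(x),c(x\up))$ on $B$. Choose $x_0\in D$ with the same $d$-colour as a root of $B$, and let $F'=f(x_0)\up$. Put $c'(f(x))=c(x)$ and keep the colours of the new points. By (i) and (iii), $c'(f(x)\up)=c(x\up)$ for $x\in D$. In particular, $c'(F')=c(B)$. So $Q[F']$ is a miniature.
\end{proof}

Our labels will be numbers of tops. They are read by the following formulas.

\begin{definition}\label{count}
For $l\ge1$ put
$$\varepsilon_l=\bigwedge_{i\le l}\Diamond\Box q_i\ \wedge\ \Box\bigwedge_{i<j\le l}\neg(q_i\wedge q_j).$$
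For $I\subseteq\mathbb N$, let $[I]_l$ be a Boolean combination of $\Diamond\Box q_1,\dots,\Diamond\Box q_l$ saying that the number of true ones lies in $I$. For a logic $L$, let $L^{>l}$ be the logic of the rooted descriptive frames of $L$ with more than $l$ tops.
\end{definition}

Suppose that $\varepsilon_l$ is true at a point $x$ of a descriptive frame. By (F1), $x$ sees distinct tops $T_1,\dots,T_l$ with $q_i$ true throughout $T_i$. Conversely, any list of $l$ distinct tops seen by $x$ arises in this way from some valuation. For $y\ge x$ we have:

\begin{enumerate}[(C1)]
\item If $\tau(x)=l$, then $\Diamond\Box q_i$ is true at $y$ exactly when $y$ sees $T_i$. So $[I]_l$ is true at $y$ exactly when $\tau(y)\in I$.
\item If $\tau(x)=l+1$, then the number of $i\le l$ with $\Diamond\Box q_i$ true at $y$ is $\tau(y)$ or $\tau(y)-1$.
\end{enumerate}

\begin{lemm}\label{cut}
The logic $\Lambda_l=\Lambda\oplus\neg\varepsilon_{l+1}$ is fixed. If $L$ is fixed, then so is $L^{>l}$.
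\end{lemm}

\begin{proof}
The rooted descriptive frames of $\Lambda_l$ are those with at most $l$ tops. By Lemma \ref{approx}(b) with $Q=Q_0$, it is the logic of a class of finite frames, so it is fixed. By (F2) and (F3), $L^{>l}$ is the greatest logic $M$ with $M\cap\Lambda_l\subseteq L$.
\end{proof}

We come to the central construction. Fix a formula $\alpha$ not containing the variables $q_i$, and a number $n\ge1$. Let $\Box\psi_1,\dots,\Box\psi_k$ be the subformulas of $\alpha$ that begin with $\Box$. Put
$$a=(2k+2)n+1,\qquad m=n+a+1,\qquad I_j=\{jn+1,\dots,(j+1)n\}.$$

\begin{definition}\label{theta}
Let $B$ be a frame and $\mathcal N$ an indexed family of subsets of $B\times\{1,\dots,2k\}$. The frame $\Theta(B,\mathcal N)$ contains $B$ as an upset. It has the following further points, each seeing itself and exactly what is listed:
\begin{itemize}
\item maximal points $z_0,z_1,\dots,z_a$;
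\item a \emph{link} $(x,j)$ for each $x\in B$ and $1\le j\le2k$, seeing $x\up$ and $z_1,\dots,z_{jn}$;
\item a \emph{name} for each member $N$ of $\mathcal N$, seeing $B$, the links in $N$, and $z_1,\dots,z_{(2k+1)n}$;
\item a point $g$, seeing $z_1,\dots,z_a$;
\item a point $o$, seeing $B$ and $z_1,\dots,z_a$;
\item a root $r$, seeing everything.
\end{itemize}
A set is admissible if its traces on $B$ and on each copy $B\times\{j\}$ of $B$ are admissible in $B$. This family is closed under $\Box$. For a tuple $\vec X=(X_1,\dots,X_k)$ of subsets of $B$, put
$$N(\vec X)=\bigcup_{i\le k}\bigl(X_i\times\{i\}\ \cup\ (B\setminus X_i)\times\{k+i\}\bigr).$$
Let $B^+$ be $\Theta(B,\mathcal N)$ for the family of all $N(\vec X)$ with $X_1,\dots,X_k$ admissible.
\end{definition}

As with the circles of \cite{Ku2}, all new edges at $B$ point into it, and the labels are too large to occur inside it. Representing sets by extra points is also the device by which Kracht and Wolter \cite{KW} simulate neighbourhood frames.

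Define the formulas $\sigma_j=[I_j]_m$ and
\begin{align*}
\omega&=\bigwedge_{i\le a}\neg\Diamond\Box q_i,\qquad\qquad
\rho=\varepsilon_m\wedge\Diamond\Bigl([\{a\}]_m\wedge\bigwedge_{i\le a}\Diamond\Box q_i\Bigr),\\
\nu&=\Diamond\Bigl(\sigma_{2k+1}\wedge\bigwedge_{i\le k}\Box\bigl(\sigma_i\to\Box(\omega\to\psi_i)\bigr)\wedge\bigwedge_{i\le k}\Box\bigl(\sigma_{k+i}\to\neg\Box(\omega\to\psi_i)\bigr)\Bigr).
\end{align*}

Let $\mathcal K$ be the class of finite frames $\Theta(F,\mathcal N)$ in which $F$ validates $\Lambda$ and has at most $n$ tops. Suppose that $\varepsilon_m$ is true at a point of such a frame. Then this point is $r$, the frame $F$ has exactly $n$ tops, and $\tau$ takes the following values.
$$\begin{array}{c|c|c|c|c|c}
F\text{ and the }z_i&(x,j)&\text{names}&g&o&r\\ \hline
\text{in }I_0&\text{in }I_j&\text{in }I_{2k+1}&a&m-1&m
\end{array}$$
The ranges are pairwise disjoint. By (C1), $\mathcal K$ validates
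\begin{equation}\label{shape}
\neg\varepsilon_{m+1}\qquad\text{and}\qquad\varepsilon_m\to\Diamond[\{a\}]_m.
\end{equation}

Suppose further that $\rho$ is true at $r$. Then $T_1,\dots,T_a$ are the tops seen by $g$, so $\omega$ defines $F\cup\{z_0\}$. Therefore $\Box(\omega\to\psi_i)$ is true at a link $(x,j)$ exactly when $\Box\psi_i$ is true at $x$. Writing $U_i$ for the truth set of $\Box\psi_i$ in $F$, we obtain
\begin{equation}\label{meaning}
\nu\text{ is true at }r\iff N\subseteq N(\vec U)\text{ for some member }N\text{ of }\mathcal N.
\end{equation}

\begin{definition}\label{classes}
Let $\mathcal K_1$ consist of the members of $\mathcal K$ that validate $\rho\to\nu$. Let $\mathcal K_2$ consist of those that validate $\rho\wedge\nu\to\Box(\sigma_0\to\alpha)$.
\end{definition}

The next lemma approximates $B^+$ in each class separately. It need not be approximable in their intersection.

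\begin{lemm}\label{two}
If a descriptive frame $B$ with $n$ tops validates $\alpha$, then $B^+$ validates $\Log\mathcal K_1\oplus\Log\mathcal K_2$.
\end{lemm}

\begin{proof}
Let $c$ be a colouring of $B^+$. By Lemma \ref{approx}(a), it suffices to find a miniature in each class.

Choose a finite set $\Pi_2$ of admissible tuples whose names carry all the colours that occur on names. Colour $B$ by letting $d(x)$ record
\begin{itemize}
\item $c(x)$ and the colours $c(x,j)$ for $1\le j\le2k$;
\item whether $x\in X_i$ and whether $x\in\Box X_i$, for all $\vec X\in\Pi_2$ and $i\le k$.
\end{itemize}
Take $f\colon D\to F$ from Lemma \ref{filt}. For every value of $d$, choose a point of $D$ with that value. Extend $f$ to $h\colon B\to F$ by sending each $x\notin D$ to the image of the point chosen for $d(x)$. The fibres of $h$ are admissible, and $d$ is constant on them.

For a finite set $\Pi\supseteq\Pi_2$ of admissible tuples, let
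$$F_\Pi=\Theta\bigl(F,(N_{\vec X})_{\vec X\in\Pi}\bigr),\qquad N_{\vec X}=\{(h(x),j):(x,j)\in N(\vec X)\}.$$
Then $F_\Pi\in\mathcal K$. Put $c'(h(x))=c(x)$ and $c'(h(x),j)=c(x,j)$. Give every other point the colour of its counterpart in $B^+$.

The colourings $c$ and $c'$ have the same range. By (i) and (iii) of Lemma \ref{filt}, $c'(f(x)\up)=c(x\up)$ for $x\in D$. So $f(x)$ and $(f(x),j)$ see the same colours as $x$ and $(x,j)$, respectively. Also, $c'(F)=c(B)$ and $c'(N_{\vec X})=c(N(\vec X))$, so each remaining point sees the same colours as its counterpart. Thus every $F_\Pi$ is a miniature of $(B^+,c)$.

\emph{A miniature in $\mathcal K_1$.} Obtain $\Pi_1$ from $\Pi_2$ by adding $\vec X=(h^{-1}(U_1),\dots,h^{-1}(U_k))$ for every tuple $\vec U$ of subsets of $F$. For this $\vec X$ we have $N_{\vec X}=N(\vec U)$. Hence $F_{\Pi_1}\in\mathcal K_1$ by \eqref{meaning}.

\emph{A miniature in $\mathcal K_2$.} We show that $F_{\Pi_2}\in\mathcal K_2$. Let a valuation make $\rho\wedge\nu$ true at $r$. The formula $\alpha$ is true at each $z_i$, since the one-point frame is an image of $B$. We must show that it is true throughout $F$.

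By \eqref{meaning}, there is $\vec X\in\Pi_2$ with $N_{\vec X}\subseteq N(\vec U)$. This says that $X_i=h^{-1}(U_i)$ for all $i$. Each $X_i$ is an upset. Otherwise $X_i\setminus\Box X_i$ would be nonempty, and two applications of (iii) would give points $x\le y$ of $D$ with $x\in X_i$ and $y\notin X_i$. This is impossible, since $f(x)\le f(y)$ and $U_i$ is an upset.

Pull the valuation back to $B$ along $h$. We claim that a subformula of $\alpha$ is true at $x$ exactly when it is true at $h(x)$. Only the induction step for $\Box\psi_i$ needs proof.

If $h(x)\in U_i$, then every $y\ge x$ lies in $X_i$. So $\psi_i$ is true at $h(y)$ by reflexivity, and at $y$ by induction. Hence $\Box\psi_i$ is true at $x$.

If $h(x)\notin U_i$, then by (iii) $x$ sees some $x'\in D\setminus X_i$. The point $f(x')$ sees a point where $\psi_i$ is false. By (i), that point is $f(y)$ for some $y\in D$ with $y\ge x'$. So $\psi_i$ is false at $y$, and $\Box\psi_i$ is false at $x$.

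This proves the claim. As $B$ validates $\alpha$ and $h$ is onto, $\alpha$ is true throughout $F$.
\end{proof}

We now remove the links and the names.

\begin{lemm}\label{fork}
Let $\mathcal B$ be the class of rooted descriptive frames that validate $\alpha$ and have exactly $n$ tops. Then the logic
$$M(\alpha,n)=\Log\{V_a[B]:B\in\mathcal B\}$$
is fixed.
\end{lemm}

\begin{proof}
Put
\begin{gather*}
L_1=\Log\mathcal K_1\oplus\Log\mathcal K_2,\qquad L_2=L_1^{>m-1},\\
L_3=\Log\{V_a[F]:F\text{ is finite and rooted with at most }n\text{ tops}\}.
\end{gather*}
By Lemma \ref{cut}, $(L_2\oplus L_3)^{>m-2}$ is fixed. So it suffices to show that the rooted descriptive frames of $L_2\oplus L_3$ with at least $m-1$ tops are exactly the frames $V_a[B]$ with $B\in\mathcal B$.

Let $B\in\mathcal B$. The rooted frame $B^+$ validates $L_1\supseteq L_2\cap\Lambda_{m-1}$ by Lemma \ref{two}, and $\varepsilon_m$ is satisfiable at its root. By (F3) it validates $L_2$, and so does its cone $o\up=V_a[B]$. This cone has $m-1$ tops, and it validates $L_3$ by Lemma \ref{approx}(b).

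For the converse, we first show that $L_2$ contains
\begin{equation}\label{delta}
\varepsilon_{m-1}\wedge\Box[I_0\cup\{m-1\}]_{m-1}\ \to\ \Box([I_0]_{m-1}\to\alpha).
\end{equation}
Let $A$ be a rooted descriptive frame of $L_1$ with at least $m$ tops. By \eqref{shape}, it has exactly $m$ tops, and every point seeing all of them sees a point $y$ with $\tau(y)=a$. Listing the tops of such a $y$ first, we can make $\rho$ true at a root. By Definition \ref{classes}, $L_1$ contains $\rho\to\Box(\sigma_0\to\alpha)$. Since $\alpha$ does not contain the $q_i$, it is true under every valuation at every point of $A$ that sees at most $n$ tops.

Now let the antecedent of \eqref{delta} be true at $x\in A$. If $\tau(x)=m$, then $x$ sees a point $y$ with $\tau(y)=a$. By (C2), the count at $y$ is $a-1$ or $a$. As $n<a-1$ and $a<m-1$, this contradicts the antecedent. So $\tau(x)=m-1$, and the consequent holds by (C1). Thus \eqref{delta} belongs to $L_2$.

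Finally, let $G$ be a rooted descriptive frame of $L_2\oplus L_3$ with at least $m-1=n+a$ tops. By Lemma \ref{jonsson}, $G$ is an image of a cone of $V_a[C]$, where $C$ is rooted with at most $n$ tops. Counting tops shows that the cone is the whole frame, that $C$ has $n$ tops, and that distinct tops have distinct images. Hence no new point is identified with another point, and $G\cong V_a[B]$ for a rooted descriptive frame $B$ with $n$ tops. The antecedent of \eqref{delta} can be made true at the root of this frame by a choice of the $q_i$ alone. So $B$ validates $\alpha$.
\end{proof}

The fork cannot be removed in the same way, because merging its maximal points erases the label. Instead we turn to frames for which the fork contributes nothing.

\begin{lemm}\label{diamond}
If $B$ is a rooted descriptive frame with finitely many tops, then $\Log Q_3[B]$ is fixed.
\end{lemm}

\begin{proof}
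Let $A=Q_3[B]$ have $l$ tops, and put $L=\Log A$. Then $\varphi(L)\supseteq\Lambda_l$. Take $\alpha\in\varphi(L)$, renaming its variables to avoid the $q_i$.

Every rooted descriptive frame of $\varphi(L)$ validates $\alpha$ and has $n$ tops for some $n\le l$. It is therefore a cone of one of the frames defining $M(\alpha,n)$. Hence
$$\bigcap_{n\le l}M(\alpha,n)\subseteq\varphi(L).$$
The left side is fixed by Lemma \ref{fork}, so it is contained in $L$. By (F3), $A$ validates some $M(\alpha,n)$. By Lemma \ref{jonsson}, some p-morphism $f$ maps a cone of $V_a[C]$ onto $A$, where $C$ is rooted and validates $\alpha$.

If the cone is proper, it validates $\alpha$, and so does $A$. Otherwise consider the two new points $u,v$ of $A$ that cover its root. The root of $V_a[C]$ goes to the root of $A$, and the $z_i$ go to maximal points. So $u,v\in f(C)$. But $f(C)$ is a cone, and the only cone containing both $u$ and $v$ is $A$. Thus $A$ is an image of $C$ and again validates $\alpha$.

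We have shown that $\varphi(L)\subseteq L$. The same holds for $\varphi^{-1}$, which gives equality.
\end{proof}

\begin{lemm}\label{descent}
If $B$ is a rooted descriptive frame with finitely many tops, then $\Log Q_j[B]$ is fixed for $j=0,1,2,3$.
\end{lemm}

\begin{proof}
We use downward induction on $j$, for all $B$ at once, starting from Lemma \ref{diamond}. Let $j<3$ and $L=\Log Q_j[B]$. Since $Q_j[B]$ is a cone or an image of $Q_{j+1}[B]$, the logic $L$ contains the fixed logic $\Log Q_{j+1}[B]$. Hence so does $\varphi(L)$.

Let $A$ be a rooted descriptive frame of $\varphi(L)$. We show that it validates $L$. By Lemma \ref{jonsson}, some p-morphism $f$ maps a cone of $Q_{j+1}[C]$ onto $A$, where $C$ is rooted with finitely many tops and $Q_j[C]$ validates $L$.

The proper cones of $Q_{j+1}[C]$ are cones of $Q_j[C]$. So we are done if $A$ is an image of one of them. We may therefore assume that $f$ is defined on the whole frame and identifies the root with no other point.

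Suppose that $f$ identifies another new point $u$ with some point. The root is the only strict predecessor of $u$. Deleting $u$ leaves a copy of $Q_j[C]$, on which $f$ is still a p-morphism onto $A$. So $A$ validates $L$.

In the remaining case $A\cong Q_{j+1}[f(C)]$, and $\Log A$ is fixed by induction. As it contains $\varphi(L)$, it contains $L$.

Thus $L\subseteq\varphi(L)$ by (F2). The same holds for $\varphi^{-1}$, which gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{descent} with $j=0$, the automorphism $\varphi$ fixes the logic of every rooted descriptive frame with finitely many tops. By (F2), every logic is an intersection of such logics. So $\varphi$ is the identity. Hence $\NExt\Sf$ and $\NExt\Grz$ are rigid, and so is $\Ext\Int\cong\NExt\Grz$.
\end{proof}

\section{Table of symbols}\label{table}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
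Symbol & Meaning & Definition\\ \hline
$x\up$, $\tau(x)$ & cone of $x$, number of its tops & \ref{frames}\\ \hline
$Q[B]$ & $B$ substituted for a maximal point of $Q$ & \ref{subst}\\ \hline
$V_a$, $Q_0,\dots,Q_3$ & forks, chains, Boolean square & \ref{subst}\\ \hline
$\mathcal P$, $\preceq$ & the ordering of finite rooted posets & \ref{middle}\\ \hline
$\mathcal S_P$ & posets with middle $P$ & \ref{middle}\\ \hline
$\varepsilon_l$, $[I]_l$ & formulas counting tops & \ref{count}\\ \hline
$L^{>l}$ & logic of rooted $L$-frames with more than $l$ tops & \ref{count}\\ \hline
$\Lambda_l$ & logic of frames with at most $l$ tops & Lemma \ref{cut}\\ \hline
$\Theta(B,\mathcal N)$, $B^+$ & labelled extensions of $B$ & \ref{theta}\\ \hline
$N(\vec X)$ & links describing the tuple $\vec X$ & \ref{theta}\\ \hline
$\sigma_j$, $\omega$, $\rho$, $\nu$ & formulas reading the labels & after \ref{theta}\\ \hline
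$\mathcal K_1$, $\mathcal K_2$ & the two approximating classes & \ref{classes}\\ \hline
$M(\alpha,n)$ & logic of forks over frames for $\alpha$ & Lemma \ref{fork}\\ \hline
\end{tabular}
\end{center}

\end{document}
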